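\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asptn}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Stripes Minimize the Hartree--Fock Free Energy of Half-Filled Landau Levels near the Critical Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Electrons in a half-filled higher Landau level are predicted to form stripes.
The prediction comes from comparing trial states in Hartree--Fock theory.
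We prove it on an interval of temperatures below the critical one: among all periodic density matrices, with arbitrary unit cell, the minimizers of the Hartree--Fock free energy are exactly one stripe state and its rotations and translations.
This holds if the unstable wave number $k_0$, in magnetic units, satisfies $k_0^2<2\pi/3$, and it fails if $k_0^2>2\pi/3$.
For the Coulomb interaction, we deduce that stripes are optimal in the levels $n=1,2$ and in all sufficiently high levels, but not in the lowest one.
\end{abstract}

\section{Introduction}
In a partially filled Landau level the kinetic energy is constant, and the interaction alone decides how the electrons order.
Fukuyama, Platzman and Anderson \cite{FPA} found that the uniform Hartree--Fock state is unstable towards charge density waves at low temperature.
Koulakov, Fogler and Shklovskii \cite{KFS,FKS} at zero temperature, and Moessner and Chalker \cite{MC} near the transition, predicted that in a half-filled high level the density wave is unidirectional.
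These stripes are the standard explanation of the anisotropic transport observed in \cite{Lilly,Du}; see \cite{Fogler} for a review.

The evidence for stripes consists of numerical calculations and of comparisons with competing patterns, such as triangular and square lattices.
The difficulty of showing rigorously that they are global minimizers was pointed out in \cite[Section V\,C]{MC}.
To our knowledge, no proof has been given at any temperature.
Exact stripe minimizers are known in several classical models with competing interactions, on the lattice \cite{GS} and in the continuum \cite{DR1}.
Recent results cover rotation invariant sharp interface models \cite{DR2}, including the Ohta--Kawasaki energy \cite{Reggiani,Calibration}.
Those proofs use the geometry of interfaces.
In a Landau level the unknown is an operator, and the two coordinates of the plane do not commute.

In this paper we prove the prediction of Moessner and Chalker at half filling.
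On an interval of temperatures below the critical temperature, every minimizer is exactly one-dimensional.
The interval does not depend on the unit cell of the competing states.
Non-commutativity affects the answer: stripes win only if their period is long enough compared with the magnetic length, and we determine the sharp threshold.

We first introduce the functional and locate the transition.
The theorems are stated in Section~\ref{sec:results}.

\subsection{The functional and its critical temperature}
We set the magnetic length to one and consider spin polarized electrons.
A Landau level is identified with $L^2(\R)$, on which the guiding center $X=(X_1,X_2)$ acts with $[X_1,X_2]=i$.
The operators $e_q=e^{iq\cdot X}$ satisfy
\[
e_pe_q=e^{-ip\wedge q/2}e_{p+q},\qquad p\wedge q=p_1q_2-p_2q_1 .
\]
Translation by $y\in\R^2$ is $\alpha_y(Z)=U_yZU_y^*$, where $U_y=e_{y^\perp}$ and $y^\perp=(-y_2,y_1)$.
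Thus $\alpha_y(e_q)=e^{iq\cdot y}e_q$.
We write $\partial_1,\partial_2$ for the generators of $\alpha_y$, which are derivations, and $\Delta=\partial_1^2+\partial_2^2$.

A bounded operator $Z$ is \emph{periodic} if $\alpha_y(Z)=Z$ for all $y$ in some two-dimensional lattice $\Lambda$.
The average of $\alpha_y(Z)$ over a unit cell is then a scalar $\tau(Z)$, the trace per flux quantum.
For fixed $\Lambda$ these operators form a von Neumann algebra, and $\tau$ is a faithful normal tracial state on it \cite{Rieffel}.
The $e_q$ with $q$ in the reciprocal lattice form an orthonormal basis for $\langle Y,Z\rangle=\tau(Y^*Z)$.
We write $\|\cdot\|_2$ for the corresponding norm and $\|\cdot\|$ for the operator norm.
The \emph{frequencies} of $Z$ are the $q$ with $\widehat Z(q):=\langle e_q,Z\rangle\neq0$.

A \emph{half-filled state} is a periodic operator $0\le\gamma\le1$ with $\tau(\gamma)=1/2$.
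Up to a constant, its Hartree--Fock free energy per flux quantum at temperature $T$ is \cite{FPA,FKS,MC}
\begin{equation}\label{eq:F}
\F(\gamma)=\frac12\sum_{q\ne0}u(|q|)\,|\widehat\gamma(q)|^2+T\,\tau\big(\gamma\ln\gamma+(1-\gamma)\ln(1-\gamma)\big).
\end{equation}
In the $n$-th level, for a pair potential with Fourier transform $2\pi v(|q|)$,
\begin{equation}\label{eq:u}
u(q)=v(q)f_n(q)-\int_0^\infty v(p)f_n(p)J_0(pq)\,p\dd p,\qquad f_n(q)=L_n(q^2/2)^2e^{-q^2/2}.
\end{equation}
Here $L_n$ is the Laguerre polynomial and $J_0$ the Bessel function.
A \emph{minimizer} of $\F$ always means a minimizer among all half-filled states, for all lattices $\Lambda$ simultaneously.

Put $\sigma=2\gamma-1$ and
\[
W(x)=\sum_{j\ge2}\frac{x^{2j}}{2j(2j-1)}=\frac{x^4}{12}+\dots,\qquad W'(x)=\artanh x-x .
\]
Then
\begin{equation}\label{eq:split}
\F(\gamma)-\F(1/2)=\frac18\sum_{q\neq0}\big(u(|q|)+4T\big)|\widehat\sigma(q)|^2+T\,\tau(W(\sigma)).
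\end{equation}
The first term is the Hessian at the uniform state.
Since $W\geq0$, it is also a global lower bound.
Hence $\gamma=1/2$ is the only minimizer for $T\ge T_c$ and is unstable for $T<T_c$, where
\[
T_c=-\tfrac14\inf u .
\]
This is the instability temperature of \cite{FPA,MC}.
In BCS theory, the analogous pair of linear criteria, one from the Hessian and one from a quadratic lower bound on the relative entropy, is formulated in \cite{Roos}, building on \cite{FHSS}.

Below $T_c$ we will bound the entropy relative to a comparison state that depends on $\gamma$.
The tool is Klein's inequality: if $f$ is convex and continuous on $[-1,1]$ and $C^1$ in the interior, then
\begin{equation}\label{eq:klein}
\tau(f(Y))\ge\tau(f(Z))+\tau\big(f'(Z)(Y-Z)\big)
\end{equation}
for self-adjoint $\Lambda$-periodic $Y,Z$ with $\|Y\|\le1$ and $\|Z\|<1$.

\subsection{Results}\label{sec:results}
We require that the instability occurs at a single, non-degenerate wave number.

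\begin{asptn}\label{as}
The function $u:(0,\infty)\to\R$ is smooth, and
\begin{enumerate}
\item[(i)] it has a unique global minimum point $k_0$, with $u(k_0)<0$, $u''(k_0)>0$ and $\liminf_{q\to0}u(q)>u(k_0)$;
\item[(ii)] for large $|q|$, the function $u(|q|)$ agrees with the Fourier transform of a function in $L^1(\R^2,(1+|y|^2)\dd y)$.
\end{enumerate}
\end{asptn}

\subsubsection{General interactions}
Let $\eps=T_c/T-1$.
Our main result is the following.

\begin{thm}\label{thm:stripes}
Let $u$ satisfy Assumption~\ref{as} with $k_0^2<2\pi/3$.
Then there is a $T_0<T_c$ with the following property.
For every $T\in(T_0,T_c)$ there are $k>0$ and a real analytic $2\pi$-periodic function $S$ such that the minimizers of $\F$ are exactly the states
\begin{equation}\label{eq:stripe}
\gamma=\tfrac12+\tfrac12S(q\cdot X+\theta),\qquad |q|=k,\quad\theta\in\R .
\end{equation}
As $T\uparrow T_c$, we have $k\to k_0$, $S(\theta)=2\sqrt\eps\cos\theta+O(\eps)$ and
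\begin{equation}\label{eq:minF}
\min\F=\F(1/2)-\tfrac12T\eps^2+O(\eps^3).
\end{equation}
\end{thm}

The constant $2\pi/3$ cannot be improved.
Call a half-filled state \emph{unidirectional} if it is a periodic function of $q\cdot X$ for some $q\neq0$.

\begin{thm}\label{thm:sharp}
Let $u$ satisfy Assumption~\ref{as} with $k_0^2>2\pi/3$.
Then there is a $T_0<T_c$ such that no unidirectional state minimizes $\F$ for $T\in(T_0,T_c)$.
\end{thm}

\begin{rem}
The threshold can be read off from the quartic term of the Landau expansion for two waves,
\begin{equation}\label{eq:twowaves}
\tau\big((\cos p\cdot X+\cos q\cdot X)^4\big)=\tfrac14\big(7+2\cos(p\wedge q)\big),\qquad p\wedge q\neq0 .
\end{equation}
A single wave of the same $L^2$ norm gives $3/2$.
Coefficients of this kind were computed in \cite{FPA,GK,MC}.

Such an expansion does not identify the minimizer at a fixed temperature, to whatever order it is carried.
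In a large cell, slowly bent stripes come arbitrarily close in free energy to straight ones, so any remainder of size $\eps^N$ could reverse the comparison.
We therefore introduce a quantity $D$ that vanishes exactly on stripes.
We show that the quadratic and quartic terms control $D$, and that all remainders are small multiples of $D$.
\end{rem}

\subsubsection{The Coulomb interaction}
Let $R=\sqrt{2n+1}$ be the cyclotron radius and consider
\begin{equation}\label{eq:v}
v(q)=\frac1{q+\lambda R\,(1-J_0(Rq)^2)},\qquad\lambda\ge0 .
\end{equation}
For $\lambda=0$ this is the Coulomb potential.
For $\lambda>0$ it includes the screening by the filled levels \cite{AG}, and it is the interaction used in \cite{KFS,FKS}.
Small $\lambda$ corresponds to high electron density.

\begin{thm}\label{thm:coulomb}
Let $u$ be given by \eqref{eq:u} and \eqref{eq:v}.
There are $n_0\in\mathbb N$ and $\lambda_0>0$ such that Assumption~\ref{as} holds with $k_0^2<2\pi/3$ in each of the following cases:
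\begin{enumerate}
\item[(i)] $n\ge n_0$ and $0\le\lambda\le\lambda_0$;
\item[(ii)] $n\in\{1,2\}$ and $\lambda=0$.
\end{enumerate}
In these cases the minimizers are therefore exactly the stripes \eqref{eq:stripe}, for all $T$ in an interval below $T_c$.
For $n=0$ and $\lambda=0$, Assumption~\ref{as} holds with $k_0^2>2\pi/3$, so stripes are not minimizers just below $T_c$.
\end{thm}

The case $n=2$ corresponds to the filling factors $9/2$ and $11/2$, where the anisotropy was observed in \cite{Lilly,Du}.

\begin{rem}
The interval $(T_0,T_c)$ depends on $n$ and $\lambda$, and we do not estimate $T_0$ or $n_0$.
The question of global minimality at zero temperature remains open.
We expect the hypotheses of Theorem~\ref{thm:stripes} to hold also in the finitely many Coulomb levels $3\le n<n_0$.
For each of them this is a statement about one explicit function of one variable, which we have not verified.
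All results concern the Hartree--Fock functional, not the many-body Hamiltonian.
\end{rem}

In Section~\ref{sec:prelim} we construct the stripe profile and prove an a priori bound that is uniform in the unit cell.
Section~\ref{sec:circle} contains the main estimates, which concern operators with frequencies near a circle.
Theorems~\ref{thm:stripes}, \ref{thm:sharp} and \ref{thm:coulomb} are proved in Sections~\ref{sec:pf1}, \ref{sec:pf2} and \ref{sec:pf3}.

\section{The stripe profile and an a priori bound}\label{sec:prelim}
Until the end of Section~\ref{sec:pf1}, we assume the hypotheses of Theorem~\ref{thm:stripes} and take $\eps>0$ small.
Constants $c,C>0$, including those implicit in $O(\cdot)$, depend only on $u$.

We first remove a possible singularity of $u$ at the origin.
Let $u_1=\inf_{(0,k_0/2]}u>u(k_0)$.
Choose a smooth $0\le\zeta\le1$ that equals one near $0$ and vanishes on $[k_0/2,\infty)$, and set $\tilde u=\zeta u_1+(1-\zeta)u\le u$.
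Define
\[
A(s)=1+\frac{\tilde u(\sqrt s)}{4T},\qquad s\ge0 .
\]
Then $\min A=A(k_0^2)=-\eps$, $A(s)\to1$ as $s\to\infty$, and $A,A',A''$ are bounded.
We also write $A$ for the Fourier multiplier $A(-\Delta)$.
By Assumption~\ref{as}(ii) and the smoothness of $\tilde u$,
\begin{equation}\label{eq:kernel}
A=1+\int_{\R^2}\K(y)\,\alpha_y\dd y,\qquad \int_{\R^2}(1+|y|^2)|\K(y)|\dd y\le C,
\end{equation}
with $\K$ real and even.
For periodic $-1\le\sigma\le1$, with no constraint on $\tau(\sigma)$, let
\[
\E(\sigma)=\tfrac12\langle\sigma,A\sigma\rangle+\tau(W(\sigma)).
\]
By \eqref{eq:split}, half-filled states satisfy
\begin{equation}\label{eq:FE}
\F(\gamma)-\F(1/2)\ge T\,\E(2\gamma-1),
\end{equation}
with equality if $2\gamma-1$ has no frequencies in $|q|<k_0/2$.

Fix $0<\kappa\le k_0/20$ so small that $(k_0+2\kappa)^2<2\pi/3$ and $A''(|q|^2)\ge c$ on the annulus
\[
\B=\{q\in\R^2:\big||q|-k_0\big|\le2\kappa\}.
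\]
For small $\eps$,
\begin{equation}\label{eq:gap}
A(|q|^2)\ge c\qquad\text{if }\big||q|-k_0\big|\ge\kappa .
\end{equation}
Let $\chi$ be a smooth radial Fourier multiplier supported in $\B$, with $0\le\chi\le1$ and $\chi(q)=1$ for $||q|-k_0|\le\kappa$.

A \emph{profile} is a function $S(\theta)=\sum_{m\text{ odd}}b_m\cos m\theta$ with $|S|\le1$.
Let $\E_*$ be the infimum of
\begin{equation}\label{eq:1d}
\E(S(kX_1))=\frac14\sum_mA(m^2k^2)\,b_m^2+\frac1{2\pi}\int_0^{2\pi}W(S(\theta))\dd\theta
\end{equation}
over all profiles and all $k$ with $|k-k_0|\le\kappa$.

Given $a>0$, we use the Chebyshev polynomials of the interval $[-a,a]$,
\[
t_0=2,\qquad t_1=x,\qquad t_{m+1}=xt_m-\tfrac{a^2}4t_{m-1}.
\]
They satisfy $t_m(a\cos\theta)=2(a/2)^m\cos m\theta$.
For a power series $f=\sum_jf_jx^j$ put $|f|_\delta=\sum_j|f_j|\delta^j$.
The recursion gives
\begin{equation}\label{eq:cheb}
|t_m|_\delta\le2(2\delta)^m\qquad\text{for }\delta\ge a .
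\end{equation}

The first lemma writes the best profile as a function of its first harmonic.
The second says that the relevant part of any minimizer is small in operator norm.

\begin{lemma}\label{lem:profile}
For small $\eps$, the infimum $\E_*$ is attained at a pair $(k,S)$ with $a:=b_1>0$, and
\[
\E_*=-\tfrac12\eps^2+O(\eps^3),\quad a=2\sqrt\eps+O(\eps),\quad k=k_0+O(\sqrt\eps),\quad|A(k^2)|\le\eps .
\]
Moreover, $S(\theta)=H(a\cos\theta)$, where $H=\sum_{m\text{ odd}}\beta_mt_m$ with $\beta_1=1$ and real $\beta_m$ satisfying $|\beta_m|\le C^m$.
On a complex disc $|x|\le c$ the function $H$ is analytic, $|H|\le1/2$, and
\begin{equation}\label{eq:EL}
W'(H)=-\sum_m\beta_mA(m^2k^2)\,t_m .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:apriori}
For every lattice $\Lambda$, the functional $\E$ has a minimizer among $\Lambda$-periodic operators.
For every $\delta>0$ there is an $\eps_0>0$, independent of $\Lambda$, such that for $\eps<\eps_0$ every such minimizer satisfies $\|\chi\sigma\|\le\delta$.
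\end{lemma}

\subsection{Proof of Lemma~\ref{lem:profile}}
\begin{proof}
Since $A(s)\to1$ and $W$ is convex, the direct method gives a minimizer of \eqref{eq:1d}.
Replacing $S$ by $-S$ if necessary, we may assume $a=b_1\ge0$.
The choice $k=k_0$, $S=2\sqrt\eps\cos\theta$ shows that $\E_*\le-\eps^2/2+O(\eps^3)<0$.
By \eqref{eq:gap}, only the term $m=1$ in \eqref{eq:1d} can be negative.
Hence $a>0$ and $-\eps\le A(k^2)<0$, which implies $k=k_0+O(\sqrt\eps)$.
Jensen's inequality gives $\frac1{12}(a^2/2)^2\le\eps a^2/4$, so $a^2\le12\eps$.

The higher harmonics are found by a Lyapunov--Schmidt argument.
Equip the series $\sum_m\beta_mt_m$ with the norm $\sum_m|\beta_m|r^m$.
For $m\ge m'$ we have $t_mt_{m'}=t_{m+m'}+(a/2)^{2m'}t_{m-m'}$.
So if $a\le2r$, the norm of a product is at most twice the product of the norms.
Write $[\,\cdot\,]_m$ for the coefficient of $t_m$, and consider the map
\[
h\longmapsto-\sum_{m\ge3\text{ odd}}\frac{[W'(t_1+h)]_m}{A(m^2k^2)}\,t_m
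\]
on the ball of radius $r$ in the closed span of $t_3,t_5,\dots$.
Its values have norm at most $Cr^3$, and its Lipschitz constant is at most $Cr^2$.
For a fixed small $r$ it has a fixed point $h$.
Put $H=t_1+h$.
Then $|\beta_m|\le r^{1-m}$, and \eqref{eq:cheb} gives analyticity and $|H|\le1/2$ on a fixed disc.

For fixed $k$ and $b_1=a$, the functional \eqref{eq:1d} is strictly convex in the other coefficients, and $H(a\cos\theta)$ is a critical point.
Thus $S=H(a\cos\theta)=a\cos\theta+O(a^3)$.
The constraint $|S|\le1$ is inactive, so $S$ is also critical with respect to $b_1$.
This proves \eqref{eq:EL} on $[-a,a]$, and hence on the disc by analyticity.
Finally,
\[
\E_*\ge-\tfrac14\eps a^2+\tfrac1{32}a^4-C\eps^3=-\tfrac12\eps^2+\tfrac1{32}(a^2-4\eps)^2-C\eps^3 .
\]
Comparison with the upper bound gives the asymptotics of $\E_*$ and $a$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:apriori}}
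We use an operator version of the weighted energy estimates for the Swift--Hohenberg equation, see e.g.\ \cite{MS}.
The weight is a logarithmic cutoff, as in arguments of Mermin--Wagner type.

\begin{proof}
The set $-1\le\sigma\le1$ is weakly compact in $L^2(\tau)$.
The form $\langle\sigma,(A-1)\sigma\rangle$ is weakly continuous on it, and $\tau(\sigma^2/2+W(\sigma))$ is convex and continuous.
So a minimizer $\sigma$ exists.
By convexity of the second term, $\sigma$ also minimizes $\sigma'\mapsto\tau(h\sigma'+\sigma'^2/2+W(\sigma'))$, where $h=(A-1)\sigma$ is bounded by \eqref{eq:kernel}.
By \eqref{eq:klein} and strict convexity, the only minimizer of this functional is $-\tanh h$.
Thus $\|\sigma\|<1$ and
\begin{equation}\label{eq:HF}
A\sigma+W'(\sigma)=0 .
\end{equation}

Let $P_j$, $j\geq0$, be the eigenprojections of $X_1^2+X_2^2$.
Let $\rho=\sum_j\rho_jP_j$ be a finite sum with real coefficients and $\rho_0=1$, and put
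\[
d=\sum_j(j+1)(\rho_j-\rho_{j+1})^2 .
\]
Because $\sum_j1/(j+1)$ diverges, $\rho$ can be chosen to make $d$ arbitrarily small.
In the oscillator basis, $G=y^\perp\cdot X$ only connects $j$ and $j+1$, with matrix elements of modulus $|y|\sqrt{(j+1)/2}$.
Hence
\[
\Tr\big|[\rho,G]\big|^2=|y|^2d,\qquad\Tr\big|[\rho,[\rho,G]]\big|\le\sqrt2\,|y|\,d .
\]
Applying Duhamel's formula twice to $U_y=e^{iG}$ gives $\Tr|[\rho,[\rho,U_y]]|\le C(1+|y|^2)d$.

The $\alpha_y$ also act unitarily on Hilbert--Schmidt operators.
By the spectral theorem, the operator \eqref{eq:kernel} is bounded below by $-\eps$ on that space too.
We apply this to $\rho\sigma$, and use that $\K$ is even and that $2\rho U_y\rho=\rho^2U_y+U_y\rho^2-[\rho,[\rho,U_y]]$.
The result is
\[
-\eps\Tr\rho^2\le\Tr\big(\sigma\rho\,A(\rho\sigma)\big)=\operatorname{Re}\Tr(\sigma\rho^2A\sigma)-\frac12\int\K(y)\Tr\big(\sigma[\rho,[\rho,U_y]]\sigma U_y^*\big)\dd y .
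\]
With \eqref{eq:HF} and $xW'(x)\ge x^4/3$, this yields
\[
\tfrac13(\Tr P_0\sigma)^4\le\Tr\big(\rho^2\sigma W'(\sigma)\big)\le\eps\Tr\rho^2+Cd .
\]
The same holds for all translates of $\sigma$.
Choosing first $\rho$ and then $\eps_0$, we can therefore make the function
\[
\Theta_0(y)=\Tr\big(P_0\,\alpha_y(\sigma)\big)=\sum_qe^{-|q|^2/4}\,\widehat\sigma(q)\,e^{iq\cdot y}
\]
as small as we like, uniformly in $y$ and $\Lambda$.

It remains to recover $\chi\sigma$ from $\Theta_0$.
The coherent state quantization $\Theta\mapsto\frac1{2\pi}\int\Theta(y)\alpha_{-y}(P_0)\dd y$ is positive and unital, and maps $e^{iq\cdot y}$ to $e^{-|q|^2/4}e_q$.
So $\chi\sigma$ is the quantization of the function obtained from $\Theta_0$ by the multiplier $\chi(q)e^{|q|^2/2}$.
This multiplier is convolution with a Schwartz function.
Hence $\|\chi\sigma\|\le C\sup|\Theta_0|$.
\end{proof}

\section{Operators with frequencies near a circle}\label{sec:circle}
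Fix $a,k,H$ as in Lemma~\ref{lem:profile}.
Let $0<\delta<1$, and assume that $\eps$ is so small that $a\le\delta/2$.
In particular $\sqrt\eps\le\delta$.
Constants do not depend on $\delta$.

We call $\phi$ \emph{admissible} if it is self-adjoint and periodic, its frequencies lie in $\B$, and $\|\phi\|\le\delta$.
Define
\[
w_m=(\Delta+m^2k^2)\,t_m(\phi),\qquad D=\|w_1\|_2^2+\|w_2\|_2^2 .
\]
Thus
\[
w_1=(\Delta+k^2)\phi,\qquad w_2=(\Delta+4k^2)\phi^2-2k^2a^2 .
\]
All $w_m$ vanish if $\phi=a\cos(q\cdot X+\theta)$ with $|q|=k$.
In general, the first two control the others, as well as the failure of $\phi$ to commute with its gradient.

\begin{lemma}\label{lem:harmonics}
For admissible $\phi$ and $m\ge2$,
\[
\|[\phi,\nabla\phi]\|_2\le C\sqrt D,\qquad\|w_m\|_2\le C^m\delta^{m-2}\sqrt D .
\]
\end{lemma}

Let $\Pi$ be the orthogonal projection onto frequencies $|q|\le2.2k_0$.
Then $\Pi w_1=w_1$ and $\Pi w_2=w_2$.
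Since $3k\ge2.85k_0$, Lemma~\ref{lem:harmonics} implies
\begin{equation}\label{eq:Pit}
\|\Pi t_m(\phi)\|_2\le C^m\delta^{m-2}\sqrt D,\qquad m\ge3 .
\end{equation}
We have $x^j=\sum_{0\le i<j/2}\binom ji(a/2)^{2i}t_{j-2i}$, up to an additive constant if $j$ is even.
So there are numbers $\lambda_j,\lambda_j'$, independent of $\phi$, with
\begin{align}
\|\Pi(\phi^j-\lambda_j\phi)\|_2&\le C^j\delta^{j-2}\sqrt D, &|\lambda_j|&\le C^j\delta^{j-1},&&j\ge3\text{ odd},\label{eq:odd}\\
\|\Pi(\phi^j-\lambda_j\phi^2-\lambda_j')\|_2&\le C^j\delta^{j-2}\sqrt D, &|\lambda_j|&\le C^j\delta^{j-2},&&j\ge4\text{ even}.\label{eq:even}
\end{align}

Let $\mathcal L$ be the three-dimensional space of functionals of $\phi$ spanned by
\[
1,\qquad\tau(\phi^2),\qquad\tau(\phi w_1).
\]
We write $G_1\equiv G_2+O(r)$ if there is an $\ell\in\mathcal L$ such that $|G_1-G_2-\ell|\le Cr$ for all admissible $\phi$.
The coefficients of $\ell$ may depend on $T$, but not on $\phi$ or its lattice.
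We will not need to compute them.

\begin{lemma}\label{lem:quartic}
There is a Fourier multiplier $\mu$, independent of $\phi$, with $c\le\mu(q)\le C$ for $|q|\le2.2k_0$, such that
\[
\tau(\phi^4)\equiv\langle w_2,\mu w_2\rangle+O(\delta D).
\]
\end{lemma}

\begin{lemma}\label{lem:moments}
Let $N\ge4$ be even, and let $i,j\ge1$ with $i+j=N$.
Then
\[
\tau(\phi^N)\equiv O(C^N\delta^{N-4}D),\qquad\tau\big(\nabla(\phi^i)\cdot\nabla(\phi^j)\big)\equiv O(C^N\delta^{N-4}D).
\]
\end{lemma}

The proofs use a standard bound on multilinear multipliers.
Let $b$ be smooth, and let $Z_1,\dots,Z_l$ be $\Lambda$-periodic with frequencies in a fixed bounded set.
Put $Z=\sum b(q_1,\dots,q_l)\widehat Z_1(q_1)\cdots\widehat Z_l(q_l)\,e_{q_1+\dots+q_l}$.
Then, for $i\ne j$,
\begin{equation}\label{eq:multi}
\|Z\|_2\le C_b\|Z_i\|_2\prod_{r\ne i}\|Z_r\|,\qquad|\tau(Z)|\le C_b\|Z_i\|_2\|Z_j\|_2\prod_{r\ne i,j}\|Z_r\| .
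\end{equation}
Indeed, $e_{q_1+\dots+q_l}$ equals $e_{q_1}\cdots e_{q_l}$ times a smooth phase.
Absorb the phase into $b$, cut off smoothly, and take the Fourier transform.
This writes $Z$ as the integral of $\alpha_{y_1}(Z_1)\cdots\alpha_{y_l}(Z_l)$ against a Schwartz function, and H\"older's inequality gives \eqref{eq:multi}.
We apply this to finitely many symbols, all smooth in $k$, so the constants are uniform.

\subsection{Proof of Lemma~\ref{lem:harmonics}}
\begin{proof}
Write $K=p+q$.
Symmetrizing in $p$ and $q$, we have
\begin{align}
[\phi,\nabla\phi]&=\sum_{p,q}(q-p)\sin\frac{p\wedge q}2\;\widehat\phi(p)\widehat\phi(q)\,e_K,\notag\\
w_2+2k^2a^2&=\sum_{p,q}(4k^2-|K|^2)\cos\frac{p\wedge q}2\;\widehat\phi(p)\widehat\phi(q)\,e_K.\label{eq:w2}
\end{align}
If $|p|=|q|=k$, then
\[
(p\wedge q)(q-p)=\tfrac12(4k^2-|K|^2)K^\perp,\qquad(p\wedge q)^2=\tfrac14|K|^2(4k^2-|K|^2)=:\vartheta^2 .
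\]
Define $M(K)=K^\perp\tan(\vartheta/2)/(2\vartheta)$.
This is even in $\vartheta$, and $\vartheta^2\le k^4<\pi^2$, so $M$ is smooth on $\R^2$.
Also $M(0)=0$.
Hence $[\phi,\nabla\phi]-Mw_2$ is a bilinear expression in $\phi$ whose symbol is smooth and vanishes for $|p|=|q|=k$.
By Taylor's formula in $|p|^2$ and $|q|^2$, near $\B\times\B$ this symbol equals $(|p|^2-k^2)b_1+(|q|^2-k^2)b_2$ with smooth $b_1,b_2$.
Now \eqref{eq:multi} gives
\[
\|[\phi,\nabla\phi]\|_2\le C\|w_2\|_2+C\delta\|w_1\|_2 .
\]

For the second claim, write $|\nabla\phi|^2=(\partial_1\phi)^2+(\partial_2\phi)^2$.
The Leibniz rule gives
\begin{equation}\label{eq:eikonal}
|\nabla\phi|^2+k^2(\phi^2-a^2)=\tfrac12(w_2-\phi w_1-w_1\phi).
\end{equation}
Expand $\Delta(\phi^j)$ by the Leibniz rule and move all undifferentiated factors to the left.
This produces $O(j^3)$ error terms.
Each contains a component of $[\phi,\nabla\phi]$ or the commutator $[\phi,\Delta\phi]=[\phi,w_1]$.
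Since $\|\partial_i\phi\|\le C\delta$, each has $L^2$ norm at most $C\delta^{j-2}\sqrt D$.
By \eqref{eq:cheb},
\[
\big\|\Delta t_m(\phi)-t_m'(\phi)\Delta\phi-t_m''(\phi)|\nabla\phi|^2\big\|_2\le C^m\delta^{m-2}\sqrt D .
\]
The Chebyshev equation reads $(a^2-x^2)t_m''-xt_m'+m^2t_m=0$.
It shows that, up to the same error,
\[
w_m=t_m'(\phi)\,w_1+t_m''(\phi)\big(|\nabla\phi|^2+k^2(\phi^2-a^2)\big).
\]
The claim follows from \eqref{eq:eikonal} and \eqref{eq:cheb}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:quartic}}
Four planar vectors of equal length that add up to zero form a rhombus.
This fact underlies Zygmund's $L^4$ estimate \cite{Zygmund}.
We use it in a form that remains useful off the circle, namely the vanishing of a Gram determinant, written in the Mandelstam variables of scattering theory \cite{Kibble}.

\begin{proof}
For a function $f$ of four frequencies, let
\[
Q[f]=\sum_{q_1+q_2+q_3+q_4=0}f\;\widehat\phi(q_1)\widehat\phi(q_2)\widehat\phi(q_3)\widehat\phi(q_4).
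\]
This is unchanged if the arguments of $f$ are permuted.
Put
\[
x=\frac{|q_3+q_4|^2}{4k^2},\quad y=\frac{|q_2+q_4|^2}{4k^2},\quad z=\frac{|q_2+q_3|^2}{4k^2},\quad\nu_i=\frac{|q_i|^2-k^2}{4k^2}.
\]
Permutations of the $q_i$ permute $x,y,z$.
We have
\begin{equation}\label{eq:gram}
x+y+z-1=\sum_{i=1}^4\nu_i,\qquad4xyz=(x+y+z-1)^2+\sum_{i=2}^4\nu_i\pi_i,
\end{equation}
where the $\pi_i$ are polynomials in $x,y,z,\nu$.
The second identity says that the Gram determinant of $q_2,q_3,q_4\in\R^2$ is zero.
Indeed, for $\nu_2=\nu_3=\nu_4=0$ this determinant is the polynomial $4k^6\big(4xyz-(x+y+z-1)^2\big)$.

A factor $\nu_i$ replaces $\widehat\phi(q_i)$ by $-\widehat w_1(q_i)/4k^2$.
So \eqref{eq:multi} gives, for smooth $f$,
\begin{equation}\label{eq:nunu}
Q[\nu_i\nu_jf]=O(\delta^2D),\qquad i\ne j .
\end{equation}
Let $\Gamma=\cos\frac{q_1\wedge q_2}2\cos\frac{q_3\wedge q_4}2$.
For a function $f$ of $x$ alone,
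\begin{equation}\label{eq:QGamma}
Q[f(x)\Gamma]=\langle\phi^2,f(-\Delta/4k^2)\phi^2\rangle .
\end{equation}
We have $\Gamma\ge1/4$ on $\B^4$.
Since $(p\wedge q)^2=|p|^2|q|^2-(p\cdot q)^2$, we can regard $\Gamma$ as an entire function of $(x,\nu)$.
At $\nu=0$ it equals
\[
g(x)=\cos^2\big(k^2\sqrt{x(1-x)}\big).
\]
The hypothesis $k_0^2<2\pi/3$ enters through the bound
\begin{equation}\label{eq:g}
g(x)\ge\cos^2(k^2/2)\ge\tfrac14+c,\qquad x\in\R .
\end{equation}

\textbf{Step 1.}
We claim that
\begin{equation}\label{eq:claim}
Q[\nu_if]\equiv O(\delta D)
\end{equation}
for every smooth real function $f$ of $(x,\nu)$.
By symmetry we may take $i=1$.
On the relevant frequencies we can write $f=\Gamma\tilde f$, with $\tilde f$ smooth on $\R^5$.
By Taylor's formula,
\[
\tilde f(x,\nu)=\tilde f_0(\nu_1)+(1-x)\tilde f_1(x,\nu_1)+\sum_{j\ge2}\nu_j\tilde f_j(x,\nu).
\]
The last sum is covered by \eqref{eq:nunu}.

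The term $\tilde f_0$ contributes $\tau(\phi^3\,mw_1)$, where $m$ is a smooth radial multiplier.
By \eqref{eq:odd} this equals $\lambda_3\tau(\phi\,mw_1)+O(\delta D)$.

In the term with $\tilde f_1$, we first sum over $q_3,q_4$ at fixed $K=q_3+q_4$.
By \eqref{eq:w2}, the result is a trilinear form in $w_1$, $\phi$ and $w_2+2k^2a^2$ with a smooth symbol.
The part containing $w_2$ is $O(\delta D)$ by \eqref{eq:multi}.
The constant contributes $a^2\tau(\phi\,m'w_1)$, with another smooth radial multiplier $m'$.

Finally, for a smooth radial multiplier $m$, Parseval's identity gives $\tau(\phi\,mw_1)=m(k)\tau(\phi w_1)+O(D)$.
Since $\lambda_3$ and $a^2$ are $O(\delta^2)$, the claim follows.

\textbf{Step 2.}
We show that \eqref{eq:claim} also holds if $f$ is a polynomial in $x,y,z,\nu$.
Again take $i=1$.
By \eqref{eq:nunu} we may calculate modulo $\nu_2,\nu_3,\nu_4$.
Averaging over the permutations of $q_2,q_3,q_4$ makes $f$ symmetric in $x,y,z$.
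By \eqref{eq:gram} we may substitute $x+y+z=1+\nu_1$ and $xyz=\nu_1^2/4$.
Then $f$ is a polynomial in $\nu_1$ and $\xi=xy+yz+zx$.

By Newton's identities, for $j\ge1$ the power sum $x^{2j}+y^{2j}+z^{2j}$ has degree $j$ in $\xi$, with leading coefficient $2(-1)^j$.
So $f$ is a combination of $1$ and these power sums, with coefficients that are polynomials in $\nu_1$.
Inside $Q$, each power sum may be replaced by $3x^{2j}$, and Step 1 applies.

\textbf{Step 3.}
Let $g_N$ be the Taylor polynomial of order $N\ge1$ of $g$ in the variable $x(1-x)$, and set
\[
\psi(x)=\big(2g_N(x)-\tfrac12\big)(1-x)^2(1+2x)-g_N(x).
\]
Then $\psi(0)=1/2$ and $\psi(x)+\psi(1-x)=-1/2$.
Hence, on the plane $x+y+z=1$, the polynomial $\psi(x)+\psi(y)+\psi(z)$ vanishes on the three lines $xyz=0$.
It therefore lies in the ideal generated by $x+y+z-1$ and $xyz$.
By \eqref{eq:gram} and Step 2,
\[
Q[\psi(x)]=\tfrac13Q[\psi(x)+\psi(y)+\psi(z)]\equiv O(\delta D).
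\]
The function $\psi\Gamma/g-\psi$ is smooth in $(x,\nu)$ and vanishes at $\nu=0$.
So Step 1 gives $Q[\psi\Gamma/g]\equiv O(\delta D)$ as well, and
\[
\tau(\phi^4)=Q[\Gamma]\equiv Q[(1+\psi/g)\Gamma]+O(\delta D).
\]
Now $1+\psi/g=(1-x)^2\mu_0(x)$, where
\[
\mu_0=\frac1g\Big(\big(2g_N-\tfrac12\big)(1+2x)+\frac{g-g_N}{(1-x)^2}\Big).
\]
The last fraction tends to zero uniformly on $[0,2]$ as $N\to\infty$.
By \eqref{eq:g}, we can fix $N$ so that $c\le\mu_0\le C$ on $[0,2]$.
Let $\mu=(4k^2)^{-2}\mu_0(-\Delta/4k^2)$.
By \eqref{eq:QGamma},
\[
Q[(1+\psi/g)\Gamma]=\big\langle w_2+2k^2a^2,\;\mu(w_2+2k^2a^2)\big\rangle .
\]
This differs from $\langle w_2,\mu w_2\rangle$ by an element of $\mathcal L$, because $\tau(w_2)=4k^2\tau(\phi^2)-2k^2a^2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:moments}}
\begin{proof}
Write $r_N$ for any term of size $O(C^N\delta^{N-4}D)$.
For self-adjoint $Z$,
\[
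2\tau(\phi^{l+l'}Z^2)-2\tau(\phi^lZ\phi^{l'}Z)=\big\langle[\phi^l,Z],[\phi^{l'},Z]\big\rangle,\qquad\|[\phi^l,Z]\|_2\le l\delta^{l-1}\|[\phi,Z]\|_2 .
\]
We apply this to the components of $\nabla\phi$.
By Lemma~\ref{lem:harmonics},
\begin{equation}\label{eq:order}
\tau\big(\nabla(\phi^i)\cdot\nabla(\phi^j)\big)=ij\,\tau(\phi^{N-2}|\nabla\phi|^2)+r_N .
\end{equation}
For $j=1$, integration by parts shows that the left side equals $k^2\tau(\phi^N)-\tau(\phi^{N-1}w_1)$.
Moreover, $\tau(\phi^{N-1}w_1)\equiv r_N$ by \eqref{eq:odd}.
Hence
\begin{equation}\label{eq:virial}
(N-1)\,\tau(\phi^{N-2}|\nabla\phi|^2)\equiv k^2\tau(\phi^N)+r_N .
\end{equation}
In view of \eqref{eq:order} and \eqref{eq:virial}, the second claim of the lemma follows from the first.

Inserting \eqref{eq:eikonal} into \eqref{eq:virial} gives
\begin{equation}\label{eq:rec}
Nk^2\tau(\phi^N)\equiv(N-1)\Big(k^2a^2\tau(\phi^{N-2})+\tfrac12\tau(\phi^{N-2}w_2)\Big)+r_N .
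\end{equation}
Lemma~\ref{lem:quartic} gives $\tau(\phi^4)\equiv O(D)$, which is the first claim for $N=4$.
So \eqref{eq:rec} with $N=4$ shows that $\tau(\phi^2w_2)\equiv O(D)$.
By \eqref{eq:even}, it follows that $\tau(\phi^{N-2}w_2)\equiv r_N$ for all even $N\ge6$.
Thus
\[
\tau(\phi^N)\equiv\tfrac{N-1}N\,a^2\,\tau(\phi^{N-2})+r_N,\qquad N\ge6 .
\]
Since $a\le\delta$, induction on $N$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:stripes}}\label{sec:pf1}
We compare an operator $\sigma$ with $H(\chi\sigma)$.
The next lemma estimates the free energy of this comparison state.

\begin{lemma}\label{lem:comparison}
If $\delta$ is small enough, then $\E(H(\phi))\ge\E_*+cD$ for all admissible $\phi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:profile} and Cauchy's estimates, $W(H(x))=\sum_{N\ge4\text{ even}}\omega_Nx^N$ with $|\omega_N|\le C^N$.
The first coefficient is $\omega_4=H'(0)^4/12=1/12+O(a^2)$.
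Lemmas~\ref{lem:quartic} and \ref{lem:moments} give
\begin{equation}\label{eq:entropy}
\tau\big(W(H(\phi))\big)\equiv\tfrac1{12}\langle w_2,\mu w_2\rangle+O(\delta D).
\end{equation}
Here and below we may sum infinitely many relations $\equiv$.
Indeed, for small $\delta$ both the original series and the series of error terms converge for each $\phi$.
So the elements of $\mathcal L$ have a pointwise convergent sum, and this sum lies in $\mathcal L$ because $\mathcal L$ is finite-dimensional.

For the quadratic part, abbreviate $t_m=t_m(\phi)$ and $s_m=m^2k^2$.
Newton's interpolation formula for $A$ at the nodes $s_m,s_{m'}$ gives
\[
\langle t_m,At_{m'}\rangle=A(s_m)\,\tau(t_mt_{m'})-A[s_m,s_{m'}]\,\tau(w_mt_{m'})+\big\langle w_m,A[s_m,s_{m'},-\Delta]\,w_{m'}\big\rangle .
\]
The square brackets denote divided differences, which are uniformly bounded.
By symmetry, it suffices to consider odd $m\le m'$.

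For $m=m'=1$, the first two terms belong to $\mathcal L$.
The third is $\langle w_1,A_2w_1\rangle$, where $A_2=A[k^2,k^2,-\Delta]$.
By the choice of $\kappa$, we have $A_2\ge c$ on $\B$.

For $(m,m')=(1,3)$, all three terms are $\equiv O(\delta D)$.
For the first we use $|A(k^2)|\le\eps$ and $\tau(t_1t_3)\equiv O(D)$.
For the second we use \eqref{eq:Pit}, and for the third Lemma~\ref{lem:harmonics}.

For $N=m+m'\ge6$, all three terms are $\equiv O(C^N\delta^{N-4}D)$.
For the third this follows from Lemma~\ref{lem:harmonics}.
For the first two, note that $\tau(w_mt_{m'})=s_m\tau(t_mt_{m'})-\tau(\nabla t_m\cdot\nabla t_{m'})$.
Then expand in monomials and apply \eqref{eq:cheb} and Lemma~\ref{lem:moments}.
The terms of total degree two belong to $\mathcal L$.

We sum with the weights $\beta_m\beta_{m'}/2$ and add \eqref{eq:entropy}.
This gives an $\ell\in\mathcal L$ such that
\begin{equation}\label{eq:normalform}
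\E(H(\phi))=\E_*+\ell(\phi)+\tfrac12\langle w_1,A_2w_1\rangle+\tfrac1{12}\langle w_2,\mu w_2\rangle+O(\delta D).
\end{equation}

It remains to show that $\ell=0$.
Take $\phi=a'\cos(k'X_1)$ with $(a',k')$ close to $(a,k)$.
Then $D$ vanishes to second order at $(a,k)$.
Since $H(a'\cos\theta)$ is a profile, the left side of \eqref{eq:normalform} is at least $\E_*$, with equality at $(a,k)$.
Hence $\ell(\phi)$ and its gradient in $(a',k')$ vanish at $(a,k)$.
But the map
\[
(a',k')\longmapsto\big(\tau(\phi^2),\tau(\phi w_1)\big)=\tfrac12\big(a'^2,\,(k^2-k'^2)a'^2\big)
\]
has an invertible differential there.
So $\ell=0$, and the lemma follows from \eqref{eq:normalform}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stripes}]
Let $-1\le\sigma\le1$ be periodic, and suppose that $\phi=\chi\sigma$ satisfies $\|\phi\|\le\delta$.
Put
\[
h=H(\phi)-\phi,\qquad\eta=\sigma-H(\phi)=(1-\chi)\sigma-h .
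\]
By \eqref{eq:Pit},
\begin{equation}\label{eq:Pih}
\|\Pi h\|_2\le C\delta\sqrt D .
\end{equation}
Klein's inequality \eqref{eq:klein} for $W$ gives
\begin{equation}\label{eq:expand}
\E(\sigma)\ge\E(H(\phi))+\langle\eta,G\rangle+\tfrac12\langle\eta,A\eta\rangle,\qquad G=AH(\phi)+W'(H(\phi)).
\end{equation}

By \eqref{eq:EL}, we have $G=\sum_m\beta_m(A-A(m^2k^2))t_m(\phi)$.
Since $A'$ is bounded, Lemma~\ref{lem:harmonics} bounds the $L^2$ norm of the sum over $m\ge3$ by $C\delta\sqrt D$.
The term $m=1$ equals $P\phi-A'(k^2)w_1$, where $P=A_2(\Delta+k^2)^2$ is a multiplier that is nonnegative on $\B$.
Also $|A'(k^2)|\le C\sqrt\eps\le C\delta$.
Therefore $\|G-P\phi\|_2\le C\delta\sqrt D$.
Using $\chi(1-\chi)\ge0$, the bound $\|P\phi\|_2\le C\sqrt D$ and \eqref{eq:Pih}, we get
\[
\langle\eta,P\phi\rangle=\langle(1-\chi)\sigma,P\chi\sigma\rangle-\langle\Pi h,P\phi\rangle\ge-C\delta D .
\]
On the set where $\chi=1$ we have $\widehat\eta=-\widehat h$.
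So \eqref{eq:gap} and \eqref{eq:Pih} give
\[
\langle\eta,A\eta\rangle\ge c\|\eta\|_2^2-C\delta^2D .
\]
We insert these bounds and Lemma~\ref{lem:comparison} into \eqref{eq:expand}, and now fix $\delta$ small enough.
We obtain
\begin{equation}\label{eq:stability}
\E(\sigma)\ge\E_*+c\big(D+\|\eta\|_2^2\big).
\end{equation}

By Lemma~\ref{lem:apriori}, for small $\eps$ this inequality applies to every $\Lambda$-periodic minimizer of $\E$, for every $\Lambda$.
Hence $\E\ge\E_*$ on all periodic operators $-1\le\sigma\le1$.
By \eqref{eq:FE}, all half-filled states satisfy $\F(\gamma)\ge\F(1/2)+T\E_*$.
The states \eqref{eq:stripe}, with $(k,S)$ from Lemma~\ref{lem:profile}, are half-filled and attain this bound.

Conversely, let $\gamma$ attain it.
Then $\sigma=2\gamma-1$ minimizes $\E$, so \eqref{eq:stability} applies and gives $w_1=w_2=\eta=0$.
In particular, the frequencies of $\phi$ lie on the circle of radius $k$.
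Suppose that two of them, $p$ and $q$, are not parallel.
Then $0<|p+q|<2k$, and $p+q$ is a sum of two points of the circle in only one way, up to order.
Since $|p\wedge q|\le k^2<\pi$, formula \eqref{eq:w2} gives $\widehat w_2(p+q)\ne0$, a contradiction.
Thus $\phi=a'\cos(q\cdot X+\theta)$ with $|q|=k$ and $a'\ge0$.
The equation $\tau(w_2)=0$ forces $a'=a$.
Finally, $\eta=0$ means that $\sigma=H(\phi)=S(q\cdot X+\theta)$.

The asymptotic formulas follow from Lemma~\ref{lem:profile}.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:pf2}
\begin{proof}
The infimum of $\F$ over unidirectional states does not change if $u$ is replaced by $u(L\,\cdot)$, because one can rescale the period.
For large $L$, Theorem~\ref{thm:stripes} applies to $u(L\,\cdot)$, with the same $T_c$.
So this infimum is given by the right side of \eqref{eq:minF}.

Since $k_0^2>2\pi/3$, there are $p,q$ of length $k_0$ with $\cos(p\wedge q)<-1/2$.
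Put $J=7+2\cos(p\wedge q)<6$, and take $\sigma=b(\cos p\cdot X+\cos q\cdot X)$ with $b^2=12\eps/J$.
By \eqref{eq:split} and \eqref{eq:twowaves},
\[
\frac{\F(\gamma)-\F(1/2)}T=-\frac{\eps b^2}2+\frac{Jb^4}{48}+O(\eps^3)=-\frac{3\eps^2}J+O(\eps^3).
\]
As $3/J>1/2$, for small $\eps$ this state has lower free energy than every unidirectional one.
\end{proof}

\section{Proof of Theorem~\ref{thm:coulomb}}\label{sec:pf3}
\begin{proof}
The second term in \eqref{eq:u} is the Fourier transform of the radial function $-vf_n/2\pi$, which is integrable on $\R^2$ and has Gaussian decay.
Away from the origin, the first term agrees with a Schwartz function.
So $u$ is smooth and satisfies Assumption~\ref{as}(ii).
Moreover, $u\to+\infty$ at zero and $u\to0$ at infinity.
It remains to study the minimum.

\textbf{High levels.}
We use two classical facts, see \cite[7.422.2]{GR} and \cite[Theorem 8.1.3]{Szego}:
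\[
\int_0^\infty f_n(p)J_0(pq)\,p\dd p=f_n(q),\qquad\lim_{n\to\infty}f_n(z/R)=J_0(z)^2,
\]
the latter locally uniformly in $z\in\mathbb C$.
Let $\mathbb E_n$ denote expectation for the probability measure $f_n(p)\,p\dd p$, and let $t=p/R$.
Then $\mathbb E_nJ_0(zt)=f_n(z/R)$, and in particular $\mathbb E_nt^2=2$.
By L\'evy's continuity theorem in $\R^2$, the variable $t$ converges in law to the length of the sum of two independent uniform unit vectors.
This length is distributed as $2\cos\theta$, with $\theta$ uniform in $(0,\pi/2)$.

Up to an additive constant, $R\,u(z/R)$ equals $\omega(z)f_n(z/R)+\Psi_{n,\lambda}(z)$, where
\[
\omega(z)=\frac1{z/R^2+\lambda(1-J_0(z)^2)},\qquad\Psi_{n,\lambda}(z)=\mathbb E_n\frac{1-J_0(zt)}{t+\lambda(1-J_0(R^2t)^2)} .
\]
Since $|J_0'|\le1$ and $|J_0''|\le1/2$, we have $|\Psi_{n,\lambda}'|\le1$ and $|\Psi_{n,\lambda}''|\le1$.
Let $(n,\lambda)\to(\infty,0)$.
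The denominator in $\Psi_{n,\lambda}$ lies between $t$ and $t+\lambda$.
So $\Psi_{n,\lambda}$ converges locally uniformly to a function $\Psi$ with
\[
\Psi'(z)=\frac2\pi\int_0^{\pi/2}J_1(2z\cos\theta)\dd\theta=\frac{2\sin^2z}{\pi z}.
\]
In particular, $\Psi$ is strictly increasing.
Furthermore, $1-J_0(x)\ge c\min\{1,x^2\}$ with an absolute constant $c$, and the limiting density of $t$ is at least $1/\pi$ on $(0,2)$.
Hence, for $Z>1$,
\begin{equation}\label{eq:tail}
\liminf\;\inf_{z\ge Z}\Psi_{n,\lambda}(z)\ge\frac c\pi\ln Z .
\end{equation}

Let $z_1$ be the first positive zero of $J_0$.
At the first zero of $f_n(\cdot/R)$, the function $\omega f_n(\cdot/R)+\Psi_{n,\lambda}$ takes a value that tends to $\Psi(z_1)$.
By \eqref{eq:tail}, its minimum points exist and stay bounded, and its minimum lies strictly below its limit at infinity.
Thus $\min u<0$.
Since $\omega\to\infty$ uniformly on bounded sets, the minimum points can accumulate only at zeros of $J_0$.
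Since $\Psi$ is strictly increasing, they converge to $z_1$.

Near $z_1$, the ratios $\omega'/\omega$ and $\omega''/\omega$ are bounded uniformly in $n$ and $\lambda$.
Also $J_0^2$ has a double zero at $z_1$.
So on a fixed neighborhood of $z_1$, the second derivative of $\omega f_n(\cdot/R)$ is eventually at least a fixed positive multiple of $\omega$.
This dominates $\Psi_{n,\lambda}''$.
The minimum is therefore unique and non-degenerate, and $k_0=(z_1+o(1))/R\to0$.
This proves (i).

\textbf{A series for $\lambda=0$.}
Put $x=q^2/2$ and $G(x)=L_n(x)^2/\sqrt{\pi x}$.
Then
\[
U(x):=\sqrt{2/\pi}\;u(q)=e^{-x}G(x)-\int_0^\infty e^{-y}G(y)J_0(2\sqrt{xy})\dd y .
\]
Write $L_n(y)^2=\sum_{m=0}^{2n}l_my^m$.
We use $\int_0^\infty y^{b-1}e^{-y}J_0(2\sqrt{xy})\dd y=\Gamma(b)\,{}_1F_1(b;1;-x)$, differentiate, and apply Kummer's transformation.
This gives
\begin{equation}\label{eq:B}
e^xU'=G'-G+B,\qquad B(x)=\sum_{j\ge0}B_jx^j,\qquad B_j=\sum_{m=0}^{2n}l_m\frac{(\frac12)_{m+1}\,(\frac12-m)_j}{j!\,(j+1)!},
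\end{equation}
where $(\cdot)_j$ is the rising factorial.
Since $l_m$ has sign $(-1)^m$, we have $B_j>0$ for all $j\ge2n$.

\textbf{The lowest level.}
For $n=0$, the function $e^xU'=-(\pi x)^{-1/2}(1+\frac1{2x})+B(x)$ has a positive derivative and runs from $-\infty$ to $+\infty$.
So Assumption~\ref{as}(i) holds.
At $x=\pi/3$, the first term is less than $-0.81$, while $B(x)\le\frac12+\frac18(e^x-1)<0.74$.
Hence $k_0^2>2\pi/3$.

\textbf{The levels $n=1,2$.}
The first coefficients in \eqref{eq:B} are
\begin{align*}
n=1:&\quad\tfrac78,\ -\tfrac{29}{32},\ \tfrac{23}{128},\ \tfrac{47}{3072};\\
n=2:&\quad1.132813,\ -2.669922,\ 1.961426,\ -0.463277,\ 0.025042,\ 0.000931,
\end{align*}
where the decimals are rational numbers given to within $10^{-6}$.
Let $x_1$ be the first zero of $L_n$.
It equals $1$ for $n=1$ and $2-\sqrt2$ for $n=2$.

On $(0,x_1]$, the functions $L_n$ and $x^{-1/2}$ are nonnegative, decreasing and convex.
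So on this interval $G'\le0$ and $G''\ge2L_n'(x_1)^2/\sqrt{\pi x_1}$.
The last quantity exceeds $1.12$ for $n=1$ and $2.94$ for $n=2$.
The coefficients above also show that $B'\ge B_1$ there.
Hence $(e^xU')'>0$ on $(0,x_1]$.

For $x=x_1+s$ with $s>0$, integrating \eqref{eq:B} gives
\begin{equation}\label{eq:beyond}
e^x\big(U(x)-U(x_1)\big)=G(x)+\sum_{j\ge1}p_j\frac{s^j}{j!},\qquad p_j=\sum_{i=0}^{j-1}B^{(i)}(x_1).
\end{equation}
The coefficients $B_j$ that we have not listed are positive.
Dropping them gives the following lower bounds.
\[
\begin{array}{c|cccccc}
&p_1&p_2&p_3&p_4&p_5&p_j,\ j\ge6\\\hline
n=1&0.16&-0.35&0.1&0.1&0.1&0.1\\
n=2&0.151&-0.678&1.723&-0.686&-0.020&0.091
\end{array}
\]
In particular, $e^{x_1}U'(x_1)=p_1>0$.
So $U$ has a unique and non-degenerate minimum on $(0,x_1]$, at some point $x_0<x_1$.

It remains to check that \eqref{eq:beyond} is positive.
For $n=1$ it is at least
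\[
s^2\Big(\frac1{\sqrt{\pi(1+s)}}-0.175+\frac{s^2}{240}\Big).
\]
The first term in the bracket exceeds $0.175$ for $s\le9$, and the last term does so for $s\ge9$.
For $n=2$ it is at least $s$ times
\[
0.151-0.339s+0.287s^2-0.029s^3-2\cdot10^{-4}s^4+1.2\cdot10^{-4}s^5+1.8\cdot10^{-5}s^6 .
\]
For $s\le2.5$ this is at least $0.151-0.339s+0.21s^2$, which has negative discriminant.
For $s\ge2.5$ we have $0.151-0.339s\ge-0.112s^2$, and the term of degree five outweighs the term of degree four.
What remains is $s^2(0.175-0.029s+1.8\cdot10^{-5}s^4)$.
The bracket is smallest at a point $s_*<7.4$, where it equals $0.175-\frac34\cdot0.029\,s_*>0.01$.

Thus $x_0$ is the unique global minimum point of $U$, and $U(x_0)<U(x_1)\le\lim_{x\to\infty}U(x)=0$.
Finally, $k_0^2=2x_0<2<2\pi/3$.
This proves (ii).
\end{proof}

\end{document}
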